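# A short proof of Borcherds' theorem on normalizers in Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Contents.**

1. Introduction.
2. Notation and statement of main theorem.
3. Proof of main theorem.
4. The structure of the normalizer.
5. Examples.

## 1. Introduction.

This paper gives a short proof of Borcherds' description [B, theorem 2.7] of the normalizer of a finite parabolic subgroup $W_J$ in a Coxeter group extended by diagram automorphisms. The normalizer has the form $W_J.W_\Omega.\Gamma_\Omega$ with $W_\Omega$ a Coxeter group. The theorem says that a component of a category $Q_4$, read off from the Coxeter diagram, is a classifying category for $\Gamma_\Omega$. We prove it with all of Borcherds' parameters and with no restriction on the rank.

Howlett [H] described these normalizers in finite Coxeter groups. Brink [Br] showed that $\Gamma_\Omega$ is free when $J=A_1$ and there are no diagram automorphisms, and Brink and Howlett [B-H] found a presentation for arbitrary $J$. Their groupoid has since been studied geometrically in [G-H-L-Y] and [D-G]. The only proof we know of the full statement about classifying categories is the one in [B]. It takes thirteen lemmas, compares $Q_4$ with a groupoid through two further categories, and uses Quillen's theorem A and a cell decomposition of a convex cone that may be infinite dimensional.

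We instead write down the universal cover. It is the product of a group with a poset $Y$ of cosets of finite parabolic subgroups. The covering property is checked directly on cosets, and $Y$ is contracted by induction on length. This takes five short lemmas. It needs no comparison with a groupoid, no theorem A, and no convexity or topology of the Tits cone. It does not even use the fact that $W_\Omega$ is a Coxeter group, which we deduce afterwards.

Several ingredients are due to others. Up to reversing its order, $Y$ is the poset of cells in a chamber that occurs in [B, lemma 3.3]. Allcock [A] used the corresponding dual complex to bound cohomological dimensions, and remarked that the quotient orbifold of the chamber carries essentially the same information as Borcherds' category. Our covering can be seen as a combinatorial form of that remark. Lemmas 3.1 and 3.2 are versions of results of Howlett [H] and Deodhar [De], and lemma 3.3 does the work of [B, lemmas 3.7–3.9 and 3.11]. The induction in lemma 3.5 is adapted from Davis's proof [Da] that the complex now named after him is contractible. We reprove all of these in the form we need.

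Section 2 states the theorem, and section 3 proves the assertion about $Q_4$. Section 4 proves the decomposition of the normalizer and confirms a suggestion in [B, example 2.8] about truncations of $Q_4$. Section 5 works out two small cases.

## 2. Notation and statement of main theorem.

Let $(W,\Pi)$ be a Coxeter system. The group $W$ acts in the usual way on the real vector space $V$ with basis the simple roots $e_s$ $(s\in\Pi)$, and on its dual $V^*$. Whenever a group element is applied to points of $\Pi$, these points are regarded as roots. For $w\in W$ let $\ell(w)$ be its length, and put
$$D(w)=\{s\in\Pi\mid w(e_s)<0\}.$$
For $S\subseteq\Pi$ let $W_S$ be the subgroup generated by $S$. Its root system $\Delta_S$ consists of the roots in the span of $S$. Let $x_S\in V^*$ be $0$ on $S$ and $1$ on the other simple roots. We call $S$ **spherical** if $W_S$ is finite, or equivalently if $\Delta_S$ is finite.

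We use the following textbook facts [Hu, chapters 1 and 5], whose extension to infinite rank is immediate.

- **(F1)** The length $\ell(w)$ is the number of positive roots that $w$ makes negative, and $\ell(ws)<\ell(w)$ exactly when $s\in D(w)$. The coset $wW_S$ has a unique shortest element, which is $w$ exactly when $S\cap D(w)=\emptyset$.
- **(F2)** If $S$ is spherical, exactly one element $\sigma_S$ of $W_S$ makes every root of $S$ negative. It satisfies $\sigma_S^2=1$ and $\sigma_S(S)=-S$.
- **(F3)** The stabilizer of $x_S$ in $W$ is $W_S$.
- **(F4)** In a finite real reflection group, the subgroup fixing some given vectors is generated by reflections.

Fix a spherical subset $J$ of $\Pi$, groups of diagram automorphisms $\Gamma_\Pi\subseteq Aut(\Pi)$ and $\Gamma_J\subseteq Aut(J)$, and a normal subgroup $R$ of $\Gamma_J$. Put $G=\Gamma_J\times\Gamma_\Pi$. Let $W'_J$ be the group of elements of $W.\Gamma_\Pi$ that permute $J$ and induce on it an element of $\Gamma_J$. We write $\gamma\mapsto\bar\gamma$ for the natural homomorphism $W'_J\to G$.

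Since $W_J$ is simply transitive on the simple systems of $\Delta_J$, any element of $W.\Gamma_\Pi$ normalizing $W_J$ is uniquely the product of an element of $W_J$ and an element permuting $J$. So the normalizer maps to $Aut(J)$, and the inverse image $N_{W.\Gamma_\Pi}(W_J;\Gamma_J)$ of $\Gamma_J$ is the semidirect product $W_J.W'_J$.

Let $U$ be the subspace of $V^*$ vanishing on $J$. Let $T$ be the set of elements of $W\cap W'_J$ that act on $J$ as an element of $R$ and on $U$ as a reflection. The hyperplane of $U$ fixed by $t\in T$ is its **mirror**, and $W_\Omega$ is the group generated by $T$. By (F3) and (F1),
$$\text{an element of $W$ that permutes $J$ and fixes $x_J$ is trivial.}\tag{1}$$
In particular $x_J$ lies on no mirror. Let $C_\Omega$ be the open chamber containing $x_J$, that is, the set of points of $U$ strictly on the same side of every mirror as $x_J$. Let $\Gamma_\Omega$ be its stabilizer in $W'_J$.

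The group $W'_J$ normalizes $T$ and so permutes the mirrors. Hence $\gamma\in W'_J$ is in $\Gamma_\Omega$ exactly when $\gamma(x_J)\in C_\Omega$. Closing the chamber, or intersecting it with the Tits cone, therefore does not change $\Gamma_\Omega$.

Now let $S$ be spherical and let $K:J\to S$ be an isometry of Coxeter diagrams. If $I=K(J)\cup s$ with $s\in S\setminus K(J)$, then $K'=\sigma_I\sigma_{K(J)}K$ is called **adjacent** to $K$. This relation is symmetric because $\sigma_I\sigma_{K'(J)}=(\sigma_I\sigma_{K(J)})^{-1}$. Isometries into $S$ that are joined by a chain of adjacencies are **associate**, and $\overline K$ is the associate class of $K$. A class is **$R$-reflective** if some member $K$ is adjacent to $Kr$ for some $r\in R$.

The poset $P_3$ consists of the pairs $(S,\overline K)$ with $S$ spherical and $\overline K$ not $R$-reflective, ordered by inclusion in both entries. The group $G$ acts on it by
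$$(a,b)(S,\overline K)=(b(S),\overline{bKa^{-1}}).$$
The category $Q_3$ has the elements of $P_3$ as objects. Its morphisms $q\to q'$ are the elements $g\in G$ with $g(q)\le q'$, composed by multiplication. The category $Q_4$ is the full subcategory on a set of orbit representatives that includes $q_0=(J,\overline{id_J})$.

We write $|Q|$ for the geometric realization of a category or poset $Q$. We call $Q$ a **classifying category** for a group $\Gamma$ if $|Q|$ is a $K(\Gamma,1)$.

**Theorem 2.1 (Borcherds).** *For any $(W,\Pi)$, $J$, $\Gamma_\Pi$, $\Gamma_J$ and $R$ as above, the following hold.*

*(a) The group $W_\Omega$ is a Coxeter group, and $N_{W.\Gamma_\Pi}(W_J;\Gamma_J)$ is the iterated semidirect product $W_J.W_\Omega.\Gamma_\Omega$.*

*(b) The component of $Q_4$ containing $q_0$ is a classifying category for $\Gamma_\Omega$.*

We also use two elementary facts about realizations; see [Q, section 1] and [G-Z, appendix I].

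- **(F5)** A natural transformation induces a homotopy. So equivalent categories are homotopy equivalent, comparable maps of posets are homotopic, and a poset with a least element is contractible.
- **(F6)** Suppose that for every object $y$ a functor $p$ maps the morphisms leaving $y$ bijectively to those leaving $p(y)$, and does the same for the morphisms entering $y$. Then $|p|$ is a covering map onto a union of components.

## 3. Proof of main theorem.

In this section we prove theorem 2.1(b). We construct a poset $Y$ and a map $f:Y\to P_3$, show that $f$ has unique lifting and that $Y$ is contractible, and conclude that $Y\times G$ is the universal cover we want.

**Lemma 3.1.** *Each $t\in T$ has order 2 and negates some positive root $\alpha_t\notin\Delta_J$. Its mirror is $\{x\in U\mid x(\alpha_t)=0\}$.*

*Proof.* We have $t^2=1$ by (1). Let $u$ be a shortest conjugate of $t$ in $W$, and let $s\in D(u)$. If $u(e_s)\ne-e_s$ then $su(e_s)<0$, so $\ell(sus)<\ell(su)=\ell(us)<\ell(u)$, which is impossible. So $u$ negates a root, and hence $t$ negates a positive root $\alpha_t$. This root is not in $\Delta_J$ because $t$ permutes $J$. It is therefore a nonzero linear form on $U$, and it vanishes on the mirror. ∎

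It follows that $C_\Omega=\{x\in U\mid x(\alpha_t)>0\text{ for all }t\in T\}$.

To a coset $c=wW_S$ we attach the point $x_c=w(x_S)$. By (F3), $c$ and $x_c$ have the same stabilizer $wW_Sw^{-1}$ in $W$. For any $w\in c$ and any root $\alpha$,
$$x_c(\alpha)=0\text{ if }w^{-1}\alpha\in\Delta_S,\text{ and otherwise }x_c(\alpha)\text{ has the sign of }w^{-1}\alpha.\tag{2}$$

We call $c$ a **cell** of type $S$ if $S$ is spherical and $x_c\in U$. The second condition means that $w^{-1}(J)\subseteq\Delta_S$. An **edge** is a cell with $|S|=|J|+1$. A **vertex** is an element $w\in W$ with $w^{-1}(J)\subseteq\Pi$. For a vertex $w$ we put
$$K_w=w^{-1}|_J,\qquad J_w=w^{-1}(J).$$
The cells containing the vertex $w$ are the cosets $wW_S$ with $S$ spherical and $S\supseteq J_w$.

**Lemma 3.2.**

*(a) The shortest element of a cell is a vertex.*

*(b) An edge has exactly two vertices. If one is $w$ and the type is $S$, then the other is $w'=w\sigma_{J_w}\sigma_S$, so that $K_{w'}=\sigma_S\sigma_{J_w}K_w$.*

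*(c) Any two vertices of a cell $c$ of type $S$ are joined by a path of edges contained in $c$. The isometries $K_w$, for $w$ a vertex of $c$, form exactly one associate class of isometries into $S$.*

*Proof.* (a) Let $w$ be shortest in the cell $wW_S$, so that the roots $w(S)$ are positive. Each root of $J$ lies in $w(\Delta_S)$, so it is a combination of the roots $w(S)$ with coefficients of one sign. Being a simple root, it must be one of them.

(b) Write $S=J_w\cup s$. For $u\in W_S$, the element $wu^{-1}$ is a vertex exactly when $u(J_w)\subseteq S$. This holds for the two distinct elements $1$ and $\sigma_S\sigma_{J_w}$. Suppose it holds for some $u\ne1$. Then $u(e_s)<0$, so $u(e_s)$ has a negative coefficient at the one root of $S$ outside $u(J_w)$. The root $u\sigma_{J_w}(e_s)$ has the same coefficient there, so it is negative. The roots $u\sigma_{J_w}(J_w)$ are also negative. Hence $u\sigma_{J_w}=\sigma_S$ by (F2).

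(c) If a vertex $w$ is not the shortest element of $c$, choose $s\in S\cap D(w)$. Then $s\notin J_w$, and $wW_{J_w\cup s}$ is an edge contained in $c$. By (a) it joins $w$ to a shorter vertex. So every vertex of $c$ is joined to the shortest one. By (b), the isometries into $S$ adjacent to $K_w$ are exactly the $K_{w'}$ with $w'$ joined to $w$ by an edge in $c$. This gives the last statement. ∎

We can therefore define an order preserving map on cells by
$$f(c)=(S,\overline{K_w}),$$
where $S$ is the type of $c$ and $w$ is any vertex of $c$.

The group $W'_J$ acts on vertices and cells. If $\bar\gamma=(a,b)$, then $\gamma$ acts by $w\mapsto\gamma wb^{-1}$. This changes $K_w$ to $bK_wa^{-1}$, and
$$x_{\gamma c}=\gamma(x_c),\qquad f(\gamma c)=\bar\gamma f(c).$$

For $t\in T$ we have the following consequence of lemma 3.2(b).
$$\text{If an edge has vertices $v,v'$ and $v^{-1}\alpha_t$, $v'^{-1}\alpha_t$ have opposite signs, then $v'=tv$.}\tag{3}$$
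Indeed, if $d$ is the edge then $x_d(\alpha_t)=0$ by (2). So $t$ fixes $x_d$ and hence $d$, and $tv$ is a vertex of $d$ other than $v$.

**Lemma 3.3.** *Let $c$ be a cell. Then $f(c)$ is $R$-reflective if and only if $x_c$ lies on a mirror. If $x_c$ lies on no mirror, then distinct vertices $w$ of $c$ have distinct isometries $K_w$.*

*Proof.* Suppose $x_c$ lies on the mirror of $t$, so that $tc=c$. If $w$ is a vertex of $c$ then so is $tw$, and $(tw)^{-1}\alpha_t=-w^{-1}\alpha_t$. On a path in $c$ from $w$ to $tw$ the sign changes along some edge. By (3) this edge has vertices $v$ and $tv$. So $K_v$ is adjacent to $K_{tv}=K_v\circ t^{-1}|_J$, and $f(c)$ is $R$-reflective.

For the other two assertions we use the following remark. Suppose $t\in W$ is nontrivial, stabilizes $c$, acts on $J$ as an element of $R$, and fixes pointwise a hyperplane of $U$. Then $t$ has finite order because $c$ is finite, and it is nontrivial on $U$ by (1). So it acts on $U$ as a reflection. Hence $t\in T$, and $x_c$ lies on its mirror.

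Suppose $f(c)$ is $R$-reflective. By lemma 3.2 some edge $vW_{J_v\cup s}\subseteq c$ has vertices $v,v'$ with $K_{v'}=K_vr$ and $r\in R$. The element $t=v'v^{-1}$ acts on $J$ as $r^{-1}$. It lies in $vW_{J_v\cup s}v^{-1}$, so it stabilizes $c$ and fixes every $x\in U$ that vanishes on $v(e_s)$. The remark applies.

Finally suppose that $K_v=K_w$ for distinct vertices of $c=wW_S$. Then $vw^{-1}$ is a nontrivial element of the finite reflection group $wW_Sw^{-1}$, and it fixes every root of $J$. These roots lie in $w(\Delta_S)$, so by (F4) some reflection of $wW_Sw^{-1}$ fixes them all. The remark applies to this reflection because $1\in R$. ∎

Let $Y$ be the set of cells $c$ with $x_c\in C_\Omega$, ordered by inclusion. It contains the cell $W_J$ and is acted on by $\Gamma_\Omega$. By lemma 3.3, $f$ maps $Y$ into $P_3$. For cells $c\subseteq c'$, applying (2) to an element of $c$ gives
$$c'\in Y\iff c\in Y\text{ and $x_{c'}$ lies on no mirror.}\tag{4}$$

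**Lemma 3.4.** *Let $c\in Y$ and $q\in P_3$. If $q\ge f(c)$, there is a unique $c'\supseteq c$ in $Y$ with $f(c')=q$. If $q\le f(c)$, there is a unique $c'\subseteq c$ in $Y$ with $f(c')=q$.*

*Proof.* Write $q=(S',\overline{K'})$. In the first case the only candidate is $wW_{S'}$, where $w$ is a vertex of $c$. It maps to $q$, and it is in $Y$ by lemma 3.3 and (4).

In the second case $K'=K_v$ for a unique vertex $v$ of $c$, by lemmas 3.2(c) and 3.3. A cell inside $c$ that maps to $q$ has a vertex with isometry $K'$, so it contains $v$. The only candidate is therefore $vW_{S'}$. It maps to $q$, and it is in $Y$ by (4). ∎

**Lemma 3.5.** *The poset $Y$ is contractible.*

*Proof.* Let $Y_n$ be the set of cells in $Y$ containing an element of length at most $n$. Then $Y_0$ has the least element $W_J$, and $Y$ is the union of the $Y_n$. It is enough to show that $|Y_n|$ deformation retracts onto $|Y_{n-1}|$ for $n\ge1$.

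For a vertex $w$ of length $n$, let $B_w$ be the set of cells in $Y$ containing $w$, and put $L_w=B_w\cap Y_{n-1}$. Consider a chain in $Y_n$ that is not in $Y_{n-1}$. Its smallest cell has a unique shortest element, which has length $n$ and is a vertex by lemma 3.2(a). So the chain lies in exactly one $B_w$. Thus $|Y_n|$ is obtained from $|Y_{n-1}|$ by attaching each nonempty $|B_w|$ along $|L_w|$. A nonempty $B_w$ has the least element $wW_{J_w}$ by (4), so it is contractible. It remains to show that $L_w$ is then contractible too.

Put $S_w=J_w\cup D(w)$. We have $x_J(w\beta)\le0$ for every simple root $\beta$ in $S_w$, and hence for every positive root $\beta\in\Delta_{S_w}$. So $w$ takes each such $\beta$ to a negative root or into $\Delta_J$. Only finitely many positive roots behave in this way, so $S_w$ is spherical. This holds for any vertex $w$.

As $B_w$ is nonempty, each root $w^{-1}\alpha_t$ is positive. It is not in $\Delta_{S_w}$, because $x_J(\alpha_t)>0$. Hence $wW_{S_w}\in Y$ by (2).

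By (F1), $L_w$ consists of the cells $wW_S$ in $Y$ such that $S$ meets the nonempty set $D(w)$. For any such cell, all three terms of
$$wW_S\ \supseteq\ wW_{S\cap S_w}\ \subseteq\ wW_{S_w}$$
lie in $L_w$. By (F5) the identity map of $L_w$ is homotopic to a constant map. ∎

*Proof of theorem 2.1(b).* Let $E$ be the category with objects $(c,g)\in Y\times G$, with one morphism $(c,g)\to(c',g')$ if $c\subseteq c'$ and none otherwise. The projection $E\to Y$ is an equivalence, so $|E|$ is contractible by lemma 3.5.

Define a functor $p:E\to Q_3$ by
$$p(c,g)=g^{-1}f(c),\qquad p\big((c,g)\to(c',g')\big)=g'^{-1}g.$$
Suppose we are given a morphism of $Q_3$ and a lift of one of its ends. The formula $g'^{-1}g$ determines the group coordinate of the other end. Lemma 3.4 then supplies exactly one choice for its cell. So by (F6), $|E|$ is the universal cover of the component of $|Q_3|$ containing $p(W_J,1)=q_0$.

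The group $\Gamma_\Omega$ acts on $E$ by $\gamma(c,g)=(\gamma c,\bar\gamma g)$, and this action preserves $p$. We check that it is simply transitive on the fiber over $q_0$. The stabilizer of $(W_J,1)$ is trivial by (1). Suppose that $p(c,g)=q_0$ with $g=(a,b)$, and let $w$ be a vertex of $c$. Then $c$ has type $b(J)$ and $K_w=ba^{-1}$. So $\gamma=wb$ acts on $J$ as $a$. It therefore lies in $W'_J$ and takes $(W_J,1)$ to $(c,g)$. It lies in $\Gamma_\Omega$ because $\gamma(x_J)=x_c\in C_\Omega$.

Hence $\Gamma_\Omega$ is the group of deck transformations, and the component of $|Q_3|$ containing $q_0$ is a $K(\Gamma_\Omega,1)$. The inclusion of $Q_4$ in $Q_3$ is an equivalence of categories, so the same holds for $Q_4$. ∎

## 4. The structure of the normalizer.

Part (a) of the theorem follows by the usual argument for groups generated by reflections. We give it in full because $U$ may be infinite dimensional. It uses the following criterion [Bo, chapter IV, §1.7, proposition 6].

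Suppose that a group is generated by a set $\Omega$ of involutions and has subsets $A_t$ $(t\in\Omega)$ with these properties:

- $1\in A_t$ and $A_t\cap tA_t=\emptyset$;
- $tu=ut'$ whenever $t'\in\Omega$, $u\in A_t$ and $ut'\notin A_t$.

Then the group and $\Omega$ form a Coxeter system, and $A_t$ is the set of $u$ such that $tu$ is longer than $u$ with respect to $\Omega$.

*Proof of theorem 2.1(a).* The graph formed by all vertices and edges is connected. Indeed, if $w\ne1$ is a vertex and $s\in D(w)$, then $J_w\cup s\subseteq S_w$ is spherical, and the edge $wW_{J_w\cup s}$ leads to a shorter vertex.

Say that a vertex $w$ is on the positive side of $t\in T$ if $w^{-1}\alpha_t>0$. By (2) this records the side of the mirror containing the point of the cell $wW_{J_w}$. Let $X$ be the set of vertices on the positive side of every $t$. Since $W_\Omega$ permutes the mirrors, each translate of $X$ lies on one side of each mirror.

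Let $\Omega$ be the set of $t\in T$ that exchange the vertices of an edge meeting $X$. By (3), an edge leaving $X$ ends in $tX$ for some $t\in\Omega$. So the translates of $X$ under $\langle\Omega\rangle$ cover all vertices. Any $t\in T$ separates the vertices $1$ and $t$, so by (3) it exchanges the vertices of some edge. It is therefore conjugate under $\langle\Omega\rangle$ to an element of $\Omega$. Hence $\Omega$ generates $W_\Omega$.

For $t\in\Omega$ let $A_t$ be the set of $u\in W_\Omega$ such that $uX$ is on the positive side of $t$. The first property in the criterion is clear. For the second, choose $w\in X$ joined to $t'w$ by an edge. Then $uw$ and $ut'w$ are joined by an edge and lie on opposite sides of $t$, so $tu=ut'$ by (3). Thus $(W_\Omega,\Omega)$ is a Coxeter system. Every $u\ne1$ lies outside some $A_t$, so $W_\Omega\cap\Gamma_\Omega=1$.

If $\gamma\in W'_J$, some $u\in W_\Omega$ moves the vertex of the cell $\gamma\cdot W_J$ into $X$, and then $u\gamma\in\Gamma_\Omega$. As $W_\Omega$ is normal in $W'_J$, we get $W'_J=W_\Omega.\Gamma_\Omega$. We saw in section 2 that $N_{W.\Gamma_\Pi}(W_J;\Gamma_J)=W_J.W'_J$. ∎

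The filtration of lemma 3.5 also gives the statement suggested in [B, example 2.8]. Let $Q_4^j$ be the full subcategory of $Q_4$ on the objects $(S,\overline K)$ with $|S|\le|J|+j$.

**Theorem 4.1.** *For $j\ge1$, the map $\pi_i(Q_4^j,q_0)\to\pi_i(Q_4,q_0)$ is an isomorphism for $1\le i<j$ and is onto for $i=j$.*

*Proof.* Let $Y^j$ be the set of cells in $Y$ whose type has at most $|J|+j$ points. The part of $E$ lying over the corresponding truncation of $Q_3$ is equivalent to $Y^j$. So it is enough to show that $Y^j$ is $(j-1)$-connected.

Intersect the filtration of lemma 3.5 with $Y^j$. The posets $Y_0\cap Y^j$ and $B_w\cap Y^j$ still have least elements. The map $wW_S\mapsto wW_{S\cap S_w}$ deforms $L_w\cap Y^j$ onto the poset of nonempty subsets of $D(w)$ with at most $j$ elements. This is the $(j-1)$-skeleton of a simplex, so it is $(j-2)$-connected. Attaching contractible complexes along $(j-2)$-connected subcomplexes preserves $(j-1)$-connectedness. ∎

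In particular $Q_4^2$ already gives a presentation of $\Gamma_\Omega$, as the results of [B-H] lead one to expect.

## 5. Examples.

**Example 5.1.** Take $\Pi=A_3$, let $J$ be the two end points, and put $\Gamma_\Pi=1$ and $\Gamma_J=Aut(J)$. There are two vertices, $1$ and $t=\sigma_\Pi\sigma_J$, joined by the single edge $W$. The element $t$ exchanges the points of $J$ and negates the line $U$.

If $R=1$ there are no mirrors. Then $|Y|$ is an interval, and $\Gamma_\Omega=\{1,t\}$ reverses it. If $R=\Gamma_J$ the edge lies on the mirror of $t$. Then $Y$ is a point, $W_\Omega=\{1,t\}$, and $\Gamma_\Omega$ is trivial.

**Example 5.2.** Take $\Pi$ to be the affine diagram $\tilde A_2$, with $J$ one point and $\Gamma_\Pi=1$, so that $G$ is trivial. The two isometries from $J$ into a subdiagram $A_2$ are adjacent to each other and not to themselves. So $|Q_4|=|P_3|$ is a hexagon, $|Y|$ is the line covering it, and $\Gamma_\Omega$ is infinite cyclic, in agreement with [Br].
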